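\documentclass[aps,pra,showpacs]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Exact multi-dipole solitons and the possible numbers of humps in optical fibers with higher-order dispersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Schr\"{o}dinger equation with dispersion up to fourth order, in the whole range of fiber parameters that supports the dipole soliton. Kruglov and Triki proposed sums of $N$ dipoles as approximate multi-solitons of this model. We prove that exact $N$-dipole solitons exist for every $N$, at infinitely many wave numbers. More generally, a soliton moving with the dipole velocity can have exactly $n$ humps separated by zeros if and only if $n\geq 2$. For $n\geq 3$ an explicit interval of wave numbers contains at least $\varphi(n)/2$ such solitons, where $\varphi$ is Euler's function. The wave numbers of the $n$-hump solitons accumulate precisely at those of the $m$-hump solitons with $m$ a proper divisor of $n$. We also derive the phase rule for coupled dipoles and the quantization of the spacing in a double dipole. The proofs need no small dispersion coefficient, genericity assumption or numerical input.
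\end{abstract}

\pacs{05.45.Yv, 42.65.Tg}
\maketitle

\section{Introduction}

A light pulse in a Kerr fiber keeps its shape when dispersion and self-phase modulation compensate each other. For femtosecond pulses this balance involves the third- and fourth-order dispersions, and the envelope obeys an extended nonlinear Schr\"{o}dinger equation (NLSE). Its solitons fall into two classes, according to the relative sign of the fourth-order dispersion and the nonlinearity.

Opposite signs give the \textit{quartic} solitons \cite{KH,KHa}. Their bound states have been studied in detail. When the tails oscillate there are infinitely many multi-pulse solutions \cite{PA,Ban}, and Parker and Aceves showed, under spectral hypotheses, that the well separated real ones are unstable \cite{PA}.

Equal signs give the \textit{dipole} soliton \cite{TK}. It is in resonance with linear waves, so it is an embedded soliton \cite{CMYK}, and an exact solution requires the radiation to cancel completely. Bound states of this kind were found by numerical and formal asymptotic methods \cite{Bur,CA}. Kruglov and Triki \cite{KT} proposed in-phase sums of $N$ dipoles as approximate solutions. They fixed the phases by postulating a zero between neighbors, and chose the spacing numerically.

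The rigorous theory of embedded solitons is mainly perturbative. The closest result to ours is that of Mielke, Holmes and O'Reilly \cite{MHO}; see also \cite{KL,CH}. They showed that a symmetric homoclinic orbit to a saddle-center generates cascades of $N$-pulse orbits, under a sign condition and nondegeneracy assumptions. That theory describes only chains of copies of a known pulse, so it cannot produce an odd number of humps from the dipole. For related equations containing a quadratic nonlinearity, single-hump waves have been excluded \cite{AM} or constructed \cite{BGP} in the limit of small fourth-order dispersion. Which numbers of humps actually occur in the fiber model?

In this paper we answer this question for solitons moving with the dipole velocity: one hump is impossible, and every larger number occurs. We then show that \textit{every} such soliton, degenerate or not, generates exact $N$-fold chains for all $N$, and that the wave numbers of $n$-hump solitons accumulate in no other way. The main tool is a sequence of signs attached to the humps and zeros of the profile, which behaves as a Sturm sequence for all values of the wave number. Two ingredients are borrowed. Shooting at zero energy, with the squared slope regarded as a function of the amplitude, follows Peletier and Troy \cite{PT}. The rapid rotation of the radiation phase between distant pulses is the mechanism of \cite{MHO}.

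Section II contains the model and the results. Section III studies the zeros of the profiles, and Sec. IV determines the possible numbers of humps. Multi-dipole solitons are constructed in Sec. V, and the spacing of double dipoles is found in Sec. VI. We conclude in Sec. VII.

\section{Model and exact multi-solitons}

We consider the extended NLSE in the notation of \cite{KT},
\begin{equation}
i\psi_{z}=\alpha\psi_{\tau\tau}+i\sigma\psi_{\tau\tau\tau}-\epsilon\psi_{\tau\tau\tau\tau}-\gamma|\psi|^{2}\psi . \label{nlse}
\end{equation}
Here $z$ is the distance, $\tau$ is the retarded time, $\alpha,\sigma,\epsilon$ are the dispersion coefficients and $\gamma$ is the Kerr coefficient. We assume only the existence conditions of the dipole,
\begin{equation}
\gamma\epsilon>0,\qquad B=\frac{3\sigma^{2}-8\alpha\epsilon}{8\epsilon^{2}}>0 . \label{cond}
\end{equation}
Let $\psi=U(\xi)\exp[i(\kappa z-\delta\tau)]$ with $\xi=\tau-qz$, and put
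\begin{equation}
\delta=-\frac{\sigma}{4\epsilon},\qquad q=\frac{\sigma(\sigma^{2}-4\alpha\epsilon)}{8\epsilon^{2}},\qquad
\kappa_{0}=-\frac{\sigma^{2}}{16\epsilon^{3}}\left(\frac{3\sigma^{2}}{16}-\alpha\epsilon\right).
\end{equation}
Thus $1/q$ is the dipole velocity. The odd derivatives cancel, and
$U''''+BU''-\Omega U+(\gamma/\epsilon)|U|^{2}U=0$ with $\Omega=(\kappa-\kappa_{0})/\epsilon$. We work throughout in the range $\Omega>0$, where the linear equation has real exponential solutions. The scaling $x=\Omega^{1/4}\xi$, $U=(\epsilon\Omega/\gamma)^{1/2}u(x)$ gives
\begin{equation}
u''''+bu''-u+|u|^{2}u=0,\qquad b=\frac{B}{\sqrt{\Omega}},\qquad \kappa=\kappa_{0}+\frac{\epsilon B^{2}}{b^{2}} . \label{ode}
\end{equation}
In a given fiber, choosing $b>0$ therefore amounts to choosing the wave number. In the proofs we also allow $b=0$. The dipole is
\begin{equation}
u_{*}=\sqrt{120/11}\,\mathrm{sech}(11^{-1/4}x)\tanh(11^{-1/4}x),\qquad b_{*}=10/\sqrt{11}. \label{dip}
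\end{equation}
Its wave number is $\kappa_{*}=\kappa_{0}+11\epsilon B^{2}/100$, its inverse width is $w=\sqrt{B/10}$, and its amplitude coefficient is $A_{0}=B\sqrt{6\epsilon/5\gamma}$.

A \textit{soliton} is a nonzero complex solution of Eq. (\ref{ode}) in $H^{2}(\mathbb{R})$. A \textit{hump} is a maximal interval on which $u\neq0$; we do not count possible ripples inside it. The dipole has two humps. Let $\mathcal{K}_{n}$ be the set of $b\geq0$ for which there is a soliton with exactly $n$ humps.

\medskip\noindent\textbf{Theorem 1.} \textit{(a) For each $b$ there is at most one soliton, up to translation and a constant phase. It can be chosen real and either even or odd, and it decays exponentially. There is none for $b\leq\sqrt{28}/3$.}

\textit{(b) The set $\mathcal{K}_{1}$ is empty.}

\textit{(c) For each $n\geq3$ the set $\mathcal{K}_{n}$ has at least $\varphi(n)/2$ points in $(\sqrt{28}/3,b_{*})$, that is, in the range}
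\begin{equation}
\frac{11}{100}<\frac{\kappa-\kappa_{0}}{\epsilon B^{2}}<\frac{9}{28}. \label{window}
\end{equation}
\textit{Here $\varphi(n)$ is the number of integers in $[1,n]$ coprime to $n$. Hence an $n$-hump soliton exists if and only if $n\geq2$.}

\medskip\noindent\textbf{Theorem 2.} \textit{The accumulation points of $\mathcal{K}_{n}$ are exactly the points of the sets $\mathcal{K}_{m}$ with $m\mid n$ and $m<n$. Each of them is approached from both sides. Let $u_{b}$ denote the real soliton whose first hump is positive. If $b\in\mathcal{K}_{Nm}$ tends to $b_{0}\in\mathcal{K}_{m}$, then}
\begin{equation}
\Big\|u_{b}-\sum_{j=1}^{N}(-1)^{m(j-1)}u_{b_{0}}(\cdot-x_{j})\Big\|_{H^{2}}\rightarrow0 \label{chain}
\end{equation}
\textit{for suitable positions with $x_{j+1}-x_{j}\rightarrow\infty$.}

\medskip
Take $m=2$ and $b_{0}=b_{*}$. For every $N\geq2$ we obtain wave numbers $\kappa\rightarrow\kappa_{*}$, on both sides of $\kappa_{*}$, at which Eq. (\ref{nlse}) has an exact solution
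\begin{equation}
\psi_{N}=\Big[\sum_{j=1}^{N}A_{0}\,\mathrm{sech}\big(w(\xi-\xi_{j})\big)\tanh\big(w(\xi-\xi_{j})\big)+\rho(\xi)\Big]e^{i(\kappa z-\delta\tau)},\qquad \|\rho\|_{H^{2}}\rightarrow0 . \label{multi}
\end{equation}
The equal phases and the zeros between neighbors postulated in \cite{KT} are thus forced by the equation. The shift of $\kappa$ is necessary: at the value $\kappa_{*}$ used in \cite{KT}, the single dipole is the only soliton, by Theorem 1(a).

\medskip\noindent\textbf{Theorem 3.} \textit{There are constants $C>0$ and $a_{*}$ such that, as $\kappa\rightarrow\kappa_{*}$, the wave number and the spacing $a=\xi_{2}-\xi_{1}$ of every double dipole satisfy}
\begin{equation}
\kappa-\kappa_{*}=\pm Ce^{-\pi j/\sqrt{11}}\,(1+o(1)),\qquad wa=a_{*}+\frac{2\pi j}{\sqrt{11}}+o(1) \label{law}
\end{equation}
\textit{for some integer $j$. Every sufficiently large $j$ occurs with both signs.}

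\section{Zero points of the soliton profiles}

The characteristic roots of Eq. (\ref{ode}) at $u=0$ are $\pm\lambda$ and $\pm ik$, where $\lambda,k>0$, $\lambda k=1$ and $k^{2}-\lambda^{2}=b$. We use Levinson's theorem \cite{CL} in the following form. If $W$ is integrable on a half-line, then $h''''+bh''-h+Wh=0$ has a basis of solutions asymptotic there to $e^{\pm\lambda x}$ and $e^{\pm ikx}$, together with three derivatives.

The real equation has a one-dimensional strong unstable manifold, which is analytic and depends analytically on $b$. Let $u_{b}$ be the solution on it with $u_{b}\sim e^{\lambda x}$ as $x\rightarrow-\infty$, continued to its maximal interval of existence. Near $-\infty$ it is an odd analytic function of $e^{\lambda x}$.

The real and imaginary parts of a soliton solve the above linear equation with $W=|u|^{2}$, and both decay. They are therefore proportional, and the soliton equals $u_{b}$ up to translation and phase. Applying this to the reflected soliton shows that it is even or odd about some point. This proves Theorem 1(a), except for the bound on $b$.

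From now on $u$ is real, and $Y=(u,u',u'',u''')$. The energy
\begin{equation}
E=u'u'''-\tfrac12u''^{2}+\tfrac b2u'^{2}-\tfrac12u^{2}+\tfrac14u^{4} \label{E}
\end{equation}
is constant along solutions and vanishes for $u_{b}$.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $u\not\equiv0$ be a solution with $E=0$.}

\textit{(a) At a critical point with $u\neq0$ we have $|u|\geq\sqrt2$. The solution is strictly monotone on every interval where $|u|<\sqrt2$.}

\textit{(b) If $|u|\leq d\leq1$ on an interval $J$ of length at least one, then $\sup_{J}|Y|+\|u\|_{H^{2}(J)}\leq Cd$. The constant is uniform for bounded $b$.}

\textit{(c) If $u$ has no zero to the right of some point, then it exists for all larger $x$ and decays exponentially.}

\medskip\noindent\textit{Proof.} (a) If $u'=0$, Eq. (\ref{E}) gives $u''^{2}=u^{2}(u^{2}-2)/2$. Either $|u|\geq\sqrt2$, or $u=u'=u''=0$. In the second case $u'''\neq0$, so $u'$ does not change sign.

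(b) On unit intervals, $\sup|u^{(j)}|\leq\eta\sup|u''''|+C_{\eta}\sup|u|$ for $j\leq3$ and any $\eta>0$. Together with Eq. (\ref{ode}) this bounds $Y$. Monotonicity then gives $\int_{J}u'^{2}\leq2d\sup_J|u'|\leq Cd^{2}$. The rest follows by integrating
\[
(u'u'')'=\tfrac32u''^{2}-\tfrac b2u'^{2}+\tfrac12u^{2}-\tfrac14u^{4}.
\]

(c) Let $u>0$ and put $v=u''+bu$. Then $v''=u-u^{3}\leq1$ and $u''\leq v$. So $u$ is bounded on bounded intervals and cannot blow up. If $u\geq\sqrt2$ on a half-line, then $v''\leq-\sqrt2$ and $u''\rightarrow-\infty$, contradicting $u>0$. Hence $u<\sqrt2$ at arbitrarily large $x$, and by (a) it is eventually monotone and bounded. Its translates converge to a constant solution of zero energy, which must be $0$. By (b), $u$ is square integrable near $+\infty$, and Levinson's theorem gives exponential decay. $\square$

\medskip
Let $n(b)\leq\infty$ be the number of humps of $u_{b}$. By Lemma 1(c), $u_{b}$ is a soliton exactly when $n(b)<\infty$. We attach a sign to each hump and to each zero:
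\begin{equation}
s_{2j-1}(b)=\prod\mathrm{sgn}(-u_{b}u_{b}'''),\qquad s_{2j}(b)=\mathrm{sgn}(u_{b}'u_{b}'')\ \text{ at the $j$th zero}. \label{signs}
\end{equation}
The product runs over the zeros of $u_{b}'$ inside the $j$th hump, repeated according to multiplicity. Their number is finite and odd. Both types of sign are unchanged by $u\rightarrow-u$ and are reversed by a reflection of $x$.

If $s_{2j-1}=0$, then $u_{b}'=u_{b}'''=0$ at a point of the $j$th hump. The solution is even about that point, so $n=2j-1$. If $s_{2j}=0$, then $u_{b}''=0$ at the $j$th zero, by Eq. (\ref{E}). The solution is odd about that zero, so $n=2j$. Conversely, the symmetry of an $n$-hump soliton gives $s_{n}=0$ and $s_{n+i}=-s_{n-i}$.

For a soliton, Eq. (\ref{signs}) defines only $s_{1},\dots,s_{2n-1}$. We set $s_{2n}=0$ and continue with period $2n$. Then, for every $b$,
\begin{equation}
s_{j}=0\iff n(b)\mid j,\qquad\quad s_{j}=0\ \Longrightarrow\ s_{j+i}=-s_{j-i}\quad(0<i<j), \label{sturm}
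\end{equation}
with the convention that $\infty$ divides no $j$.

\medskip\noindent\textbf{Lemma 2.} \textit{If $s_{i}(b_{0})\neq0$, then $s_{i}(b)=s_{i}(b_{0})$ for $b$ near $b_{0}$. Moreover, Eq. (\ref{chain}) holds whenever $b\in\mathcal{K}_{Nm}$ tends to $b_{0}\in\mathcal{K}_{m}$.}

\medskip\noindent\textit{Proof.} As $b\rightarrow b_{0}$, we have $u_{b}\rightarrow u_{b_{0}}$ with derivatives on every half-line $x\leq X$ on which $u_{b_{0}}$ is defined. By Lemma 1(a), each zero of $u_{b_{0}}$ gives exactly one zero of $u_{b}$, and no other zeros appear. A nonzero value of $u'u''$ at a zero keeps its sign. In a hump with nonzero sign, $u'''\neq0$ at all critical points, so they are simple or double. A simple one persists. A double one gives either none or two, counted with multiplicity, with equal factors in Eq. (\ref{signs}). The product is unchanged. This settles the case $n(b_{0})=\infty$.

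Let $n(b_{0})=m<\infty$, and take $X$ far out in the final tail of $u_{b_{0}}$. By Lemma 1, beyond $X$ the solution $u_{b}$ either decays monotonically, or passes monotonically through one zero and reaches $|u_{b}|=1/2$ at a point $X_{b}$. In both cases its $m$th hump has no further critical points.

In the second case $X_{b}\rightarrow\infty$. By Lemma 1(b), subsequences of $u_{b}(X_{b}+\cdot)$ converge to zero-energy solutions that are square integrable and bounded by $1/2$ on $(-\infty,0]$. By Levinson's theorem each limit is a translate of $(-1)^{m}u_{b_{0}}$, and the translate is fixed by $|u(0)|=1/2$. So $u_{b}$ next follows a copy of $(-1)^{m}u_{b_{0}}$, and the argument repeats. If $u_{b}$ decays after some copy, its sign sequence restarts by definition. Either way, the nonzero signs of $u_{b_{0}}$ are reproduced.

Finally, let $b\in\mathcal{K}_{Nm}$ and fix a small $d$. The profile converges on $N$ intervals of fixed length around the copies, and $|u_{b}|\leq d$ outside them. By Lemma 1(b) the outside part has $H^{2}$ norm $O(d)$. This proves Eq. (\ref{chain}). $\square$

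\medskip
We now compute the signs for small $b$. Equations (\ref{ode}) and (\ref{E}) with $E=0$ give
\begin{equation}
M=5u'u''-uu'''+2buu',\qquad M'=7u''^{2}+3buu''+u^{2}. \label{M}
\end{equation}
If $9b^{2}\leq28$, then $M'\geq0$. For $u_{b}$ we have $M(-\infty)=0$ and $M'>0$ near $-\infty$, so $M>0$ everywhere. At a critical point $M=-uu'''$, and at a zero $M=5u'u''$. Hence
\begin{equation}
s_{i}(b)=+1\quad\text{for all } i,\qquad 0\leq b\leq\sqrt{28}/3 . \label{plus}
\end{equation}
There is no soliton in this range, and Theorem 1(a) is proved.

\section{Solitons with a prescribed number of humps}

\subsection{Absence of single-hump solitons}

Before the first critical point of $u=u_{b}$, put $y=u^{2}$ and $(u'/u)^{2}=F(y)$. The function $F$ is analytic at $y=0$, and $F(0)=\lambda^{2}$. With $\vartheta=y\,d/dy$ we have
\begin{equation}
u''=u\,(F+\vartheta F),\qquad u'''=u'\,(F+3\vartheta F+2\vartheta^{2}F). \label{der}
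\end{equation}
The condition $E=0$ becomes
\begin{equation}
4F\vartheta^{2}F+4F\vartheta F-(\vartheta F)^{2}+F^{2}+bF-1+y/2=0 . \label{F}
\end{equation}
Substituting $F=\lambda^{2}-\sum_{j\geq1}c_{j}y^{j}$, we find $c_{1}=1/(20\lambda^{2}+2b)$ and, for $j\geq2$,
\begin{equation}
\big[b+2\lambda^{2}+4\lambda^{2}j(j+1)\big]c_{j}=\sum_{i+l=j}\big[1+2j+2i^{2}+2l^{2}-il\big]c_{i}c_{l}.
\end{equation}
Hence all $c_{j}$ are positive. By Pringsheim's theorem, if the radius of convergence $y_{\infty}$ is finite, then $y=y_{\infty}$ is a singular point of $F$.

Suppose that $u$ is a single-hump soliton. Let $x_{c}$ be its center, let $x_{1}\leq x_{c}$ be its first critical point, and put $y_{1}=u(x_{1})^{2}\geq2$. Since $F$ is analytic on $[0,y_{1})$, we have $y_{\infty}\geq y_{1}$. For $x<x_{1}$, Eq. (\ref{der}) then gives $u''\leq u(F-c_{1}y)$ and $u'''\leq\lambda^{2}u'$. Therefore
\[
u''(x_{1})<0,\qquad u'''(x_{1})\leq0 .
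\]
If $x_{1}<x_{c}$, then $u\geq\sqrt2$ on $[x_{1},x_{c}]$ by Lemma 1(a), so $(u'''+bu')'=u-u^{3}<0$ there. Since $u'''+bu'$ vanishes at $x_{c}$, this gives $u'''(x_{1})>0$, which is false.

Thus $u$ is even about the nondegenerate maximum $x_{1}$. Both $y$ and $(u'/u)^{2}$ are analytic functions of $(x-x_{1})^{2}$, and the first is locally invertible. So $F$ is analytic at $y_{1}$, and $y_{\infty}>y_{1}$.

On $(y_{1},y_{\infty})$ the function $g=(-F)^{3/4}$ is positive and increasing. In the variable $t=\ln y$, Eq. (\ref{F}) reads
\begin{equation}
g_{tt}+g_{t}+\tfrac{3}{16}g=\tfrac{3}{16}\big[bg^{-1/3}-(e^{t}/2-1)g^{-5/3}\big]. \label{g}
\end{equation}
If $y_{\infty}<\infty$, the right side stays bounded as $t\rightarrow\ln y_{\infty}$. Then $g$ and $g_{t}$ have finite limits, that of $g$ being positive. So $g$ continues analytically through this point, contrary to Pringsheim's theorem. If $y_{\infty}=\infty$, then $g\rightarrow\infty$, because $-F\geq c_{1}y-\lambda^{2}$. Equation (\ref{g}) then gives $g_{tt}\rightarrow-\infty$, contrary to $g_{t}>0$. This proves Theorem 1(b).

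\subsection{Counting sign changes}

Fix $m\geq1$ and $N\geq2$, and put $t_{j}=s_{jm}$. This sequence also obeys Eq. (\ref{sturm}), with $n$ replaced by $\nu=n/\gcd(n,m)$, where $\nu=\infty$ if $n=\infty$. Let $V(b)$ be the number of sign changes in $t_{1},\dots,t_{N}$ after the zeros are deleted.

\medskip\noindent\textbf{Lemma 3.} \textit{Let $t_{1}\neq0$ on the closed interval with endpoints $b'$ and $b''$. Suppose that $t_{N}(b')\neq0$ and $V(b')<l\leq V(b'')$ for an integer $l$ coprime to $N$. Then the interval contains a point with $\nu=N$ and $V=l-1$.}

\medskip\noindent\textit{Proof.} Since $\nu\geq2$, every zero in the sequence lies between nonzero terms of opposite signs. Such a triple has exactly one sign change, whatever value its middle term takes. By Lemma 2, $V$ is therefore constant near any point where $t_{N}\neq0$. Near a point $b_{0}$ where $t_{N}=0$, it equals $V(b_{0})$ or $V(b_{0})+1$, and the second value requires $t_{N}\neq0$.

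It follows that the disjoint sets
\[
\{V\geq l\}\qquad\text{and}\qquad\{V\leq l-2\}\cup\{V=l-1,\ t_{N}\neq0\}
\]
are open in the interval. They contain $b''$ and $b'$ respectively, so some point belongs to neither. At that point $V=l-1$ and $t_{N}=0$, so $\nu\mid N$.

There the sequence consists of $N/\nu$ blocks of nonzero terms, each followed by a zero. By Eq. (\ref{sturm}) all blocks have the same number $r$ of sign changes, and there is one more change across each interior zero. Hence $l=V+1=(N/\nu)(r+1)$. So $N/\nu$ divides both $l$ and $N$, and $\nu=N$. $\square$

\medskip
We apply the lemma with $m=1$, $N=n\geq3$, $b'=0$ and $b''=b_{*}$. By Theorem 1(b), $s_{1}$ never vanishes. Equation (\ref{plus}) gives $V(0)=0$ and $s_{n}(0)\neq0$. At the dipole the sequence is $+,0,-,0,+,\dots$, so $V(b_{*})=\lfloor(n-1)/2\rfloor$. Each of the $\varphi(n)/2$ positive integers $l<n/2$ coprime to $n$ thus yields a point of $\mathcal{K}_{n}$. These points are distinct because their values of $V$ differ. They exceed $\sqrt{28}/3$ and differ from $b_{*}$, which proves Theorem 1(c).

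\section{Coupled multi-dipole solitons and general chains}

We first describe the passage near $u=0$. Introduce real coordinates $P,Q$ and a complex coordinate $Z$ by
\[
u^{(j)}=\lambda^{j}P+(-\lambda)^{j}Q+\mathrm{Re}\big[(ik)^{j}Z\big],\qquad j=0,1,2,3 .
\]
Then $E=-\frac12(\lambda^{2}+k^{2})(4\lambda^{2}PQ+k^{2}|Z|^{2})+u^{4}/4$.

The real equation is an analytic Hamiltonian system with a saddle-center at the origin. We use the convergent normal form of Moser and R\"{u}ssmann \cite{Mo,Ru}, in the parameter-dependent version employed in \cite{MHO,KL}. It provides local coordinates $(p,r,\zeta)=(P,Q,Z)+O(|Y|^{2})$, analytic in $Y$ and $b$, in which
\begin{equation}
p'=\Lambda p,\qquad r'=-\Lambda r,\qquad \zeta'=iK\zeta . \label{nf}
\end{equation}
Here $E$, $\Lambda$ and $K$ are real analytic functions of $b$ and of the conserved quantities $pr$ and $|\zeta|^{2}$. At the origin $\Lambda=\lambda$ and $K=k$. In particular, the level $E=0$ is given by
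\begin{equation}
pr=-\frac{k^{2}}{4\lambda^{2}}|\zeta|^{2}\big(1+O(|\zeta|^{2})\big). \label{level}
\end{equation}

\medskip\noindent\textbf{Lemma 4.} \textit{Let $b_{0}\in\mathcal{K}_{m}$ be a point that is not interior to $\mathcal{K}_{m}$. Then it is isolated in $\mathcal{K}_{m}$, and both $\mathcal{K}_{2m}$ and $\mathcal{K}_{3m}$ accumulate at $b_{0}$ from each side.}

\medskip\noindent\textit{Proof.} Put $\chi=(-1)^{m}$ and fix a small $d>0$. For $b$ near $b_{0}$, the solution $u_{b}$ follows $u_{b_{0}}$ and reaches the section $r=-\chi d$ with $\zeta=\zeta_{1}(b)$. The function $\zeta_{1}$ is analytic. By Eqs. (\ref{nf}) and (\ref{level}) it vanishes exactly when $b\in\mathcal{K}_{m}$. It is therefore not identically zero, and
\begin{equation}
\zeta_{1}=c\,(b-b_{0})^{\mu}\big(1+O(b-b_{0})\big),\qquad c\neq0,\quad \mu\geq1 . \label{split}
\end{equation}
So $b_{0}$ is isolated in $\mathcal{K}_{m}$. Let $b\rightarrow b_{0}$ from one side. Then $\arg\zeta_{1}$ has a limit. The solution reaches the exit section $p=\chi d$ after a distance $T$, with $\zeta=\zeta_{2}$, where
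\begin{equation}
T=\Lambda^{-1}\ln\frac{d^{2}}{|pr|}=-\frac{2\mu}{\lambda}\ln|b-b_{0}|+\mathrm{const}+o(1),\qquad \zeta_{2}=e^{iKT}\zeta_{1}. \label{T}
\end{equation}

\textit{Two copies.} At the distance $T/2+t$ from the entry, with $|t|\leq1$,
\begin{equation}
\frac{(P,Q,Z)}{|\zeta_{1}|}=\Big(\frac{\chi k}{2\lambda}e^{\lambda t},\,-\frac{\chi k}{2\lambda}e^{-\lambda t},\,e^{i(\Theta+kt)}\Big)+o(1),\qquad \Theta=\arg\zeta_{1}+\frac{KT}{2}.
\end{equation}
Since $(P+Q)'=\lambda(P-Q)$, the function $P+Q$ has exactly one zero $t(b)$ in this range. This zero is continuous in $b$ and tends to $0$. There is no other zero during the passage if $d$ is small, because $|p+r|$ is comparable to $|Y|$ for $|t|\geq1$. At $t(b)$,
\begin{equation}
u=-u''/k^{2}=\mathrm{Re}\,Z=|\zeta_{1}|\big(\cos\Theta+o(1)\big). \label{cos}
\end{equation}
As $\Theta\rightarrow\infty$ continuously, this expression vanishes for a sequence $b\rightarrow b_{0}$. For these values $u_{b}$ is odd about its $m$th zero, so $b\in\mathcal{K}_{2m}$.

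\textit{Three copies.} Let $Y_{c}$ be the value of $Y$ at the center of $u_{b_{0}}$, and let $Y_{c}'$ be the vector field there. The reflection $R=-\chi\,\mathrm{diag}(1,-1,1,-1)$ preserves $E$, fixes $Y_{c}$, and sends $Y_{c}'$ to $-Y_{c}'$. Choose linear coordinates $f,D$ on the plane $RY=-Y$ with $f(Y_{c}')=1$ and $D(Y_{c}')=0$. Extend them linearly by zero on the plane $RY=Y$.

The hyperplane $\Sigma=\{f=0\}$ is transverse to the flow at $\pm Y_{c}$. A solution crossing it with $D=0$ is symmetric about the crossing point. Since $E\circ R=E$, the whole plane $RY=-Y$ is tangent to the energy level at $Y_{c}$. Hence $D$ has a nonzero differential on the surface $\Sigma\cap\{E=0\}$ at $Y_{c}$.

The zero-energy points of the exit section are parametrized by $\zeta$. Follow such a point until it crosses $\Sigma$ near $\chi Y_{c}$, and let $G(\zeta,b)$ be the value of $\chi D$ there. The map between the two sections is a local diffeomorphism, so
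\begin{equation}
G(\zeta,b)=G(0,b)+\mathrm{Re}(\Gamma\zeta)+o(|\zeta|),\qquad\Gamma\neq0, \label{G}
\end{equation}
as $(\zeta,b)\rightarrow(0,b_{0})$.

The orbit with $\zeta=0$ is that of $\chi u_{b}$. Hence $D_{1}=G(0,b)$ equals $D(Y_{1})$, where $Y_{1}$ is the crossing of $\Sigma$ near $Y_{c}$ by the first copy in $u_{b}$. For $b\neq b_{0}$ we have $D_{1}\neq0$, since otherwise $b\in\mathcal{K}_{m}$. For the second copy put $D_{2}=G(\zeta_{2},b)$.

Since $\arg\zeta_{2}\rightarrow\infty$, there are values of $b$ arbitrarily close to $b_{0}$ at which $\Gamma\zeta_{2}$ is real and has the sign of $D_{1}$. At these values Eq. (\ref{G}) gives $D_{1}D_{2}>0$. At the points of $\mathcal{K}_{2m}$ found above, the second copy is the odd reflection of the first. It crosses $\Sigma$ at $\chi RY_{1}$, so $D_{2}=-D_{1}$. By continuity, $D_{2}$ vanishes for a sequence $b\rightarrow b_{0}$. For these values $u_{b}$ is symmetric about the center of its second copy, so $b\in\mathcal{K}_{3m}$. $\square$

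\medskip\noindent\textit{Proof of Theorem 2.} We first show that no $\mathcal{K}_{m}$ has interior points. Otherwise let $I$ be a component of its interior, and let $b_{1}\geq\sqrt{28}/3$ be the left endpoint of $I$. Lemma 2 gives $s_{m}(b_{1})=0$, so $b_{1}\in\mathcal{K}_{l}$ for some $l\mid m$. This point is not interior to $\mathcal{K}_{l}$. For $l=m$ this follows from the maximality of $I$, and for $l\neq m$ from $I\cap\mathcal{K}_{l}=\emptyset$. By Lemma 4, $I$ meets both $\mathcal{K}_{2l}$ and $\mathcal{K}_{3l}$. This is impossible, because $n(b)$ is constant on $I$.

Lemma 4 therefore applies to every soliton. At an accumulation point of $\mathcal{K}_{n}$ we have $s_{n}=0$, so the point lies in $\mathcal{K}_{m}$ with $m\mid n$. Points of $\mathcal{K}_{n}$ are isolated in $\mathcal{K}_{n}$, so $m<n$.

Conversely, let $b_{0}\in\mathcal{K}_{m}$. We must show that $\mathcal{K}_{Nm}$ accumulates at $b_{0}$ from each side. Lemma 4 covers $N=2$ and $N=3$.

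Let $N\geq5$ be prime, and take a small interval on one side of $b_{0}$. There, by Lemma 2, $n(b)\leq Nm$ implies $m\mid n(b)$. Also $n(b)\neq m$, so $t_{1}=s_{m}\neq0$. The interval contains a point with $\nu=2$ and a point with $\nu=3$, and $t_{N}\neq0$ at both. At the first, $V=(N-1)/2$. At the second, the sequence $t_{j}$ is, up to an overall sign, one of
\[
+,+,0,-,-,0,\dots\qquad\text{or}\qquad+,-,0,+,-,0,\dots ,
\]
so $V=\lfloor N/3\rfloor$ or $V=\lfloor2N/3\rfloor$. For $N\geq5$ the first number is smaller than $(N-1)/2$ and the second is larger. So the two points have different values of $V$. We apply Lemma 3 with $l$ equal to the larger value, which lies between $1$ and $N-1$. It gives a point with $\nu=N$, and hence with $n(b)=Nm$.

For composite $N=N_{1}N_{2}$ we use induction. Points of $\mathcal{K}_{N_{1}m}$ accumulate at $b_{0}$ from each side, and each of them is a limit of points of $\mathcal{K}_{N_{1}N_{2}m}$. Equation (\ref{chain}) was proved in Lemma 2. $\square$

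\section{Spacing of the double dipoles}

To prove Theorem 3 we show that $\mu=1$ in Eq. (\ref{split}) when $b_{0}=b_{*}$. Choose the origin and sign so that the soliton is $u_{*}$, and put
\[
L=\partial_{x}^{4}+b_{*}\partial_{x}^{2}-1+3u_{*}^{2}.
\]
The odd solutions of $Lh=0$ form a two-dimensional space. By Levinson's theorem, boundedness imposes one linear condition. So there is an odd solution $h\not\equiv0$ that is bounded together with its derivatives.

Suppose that $\mu\geq2$. At the entry section, $u_{b}$ then differs by $O((b-b_{*})^{2})$ from a solution on the strong stable manifold. The two solutions have the same $b$-derivative at $b_{*}$. This derivative $v$ therefore decays exponentially at both ends, and it satisfies $Lv=-u_{*}''$. We also have
\[
Lu_{*}=2u_{*}^{3},\qquad L(xu_{*}')=4u_{*}''''+2b_{*}u_{*}''.
\]
Integration by parts shows that $h$ is orthogonal to $u_{*}''$, $u_{*}^{3}$ and $u_{*}''''$. By Eq. (\ref{ode}) it is also orthogonal to $u_{*}$.

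Put $X=11^{-1/4}x$ and $f_{j}=\mathrm{sech}^{j}X\tanh X$. Then
\[
\partial_{X}^{2}f_{j}=j^{2}f_{j}-(j+1)(j+2)f_{j+2},\qquad
11L=\partial_{X}^{4}+10\partial_{X}^{2}-11+360(\mathrm{sech}^{2}X-\mathrm{sech}^{4}X).
\]
Orthogonality to $u_{*}$ and $u_{*}''$ means that $h$ is orthogonal to $f_{1}$ and $f_{3}$. Moreover,
\begin{equation}
11Lf_{j}=\big[(j+1)(j+2)(j+3)(j+4)-360\big]f_{j+4}+(\text{a combination of }f_{j}\text{ and }f_{j+2}).
\end{equation}
For positive $j$ the bracket vanishes only at $j=2$. By induction, $h$ is orthogonal to $f_{j}$ for all odd $j$. The even integrable function $hf_{1}$ is thus orthogonal to every polynomial in $\mathrm{sech}^{2}X$. The Weierstrass approximation theorem gives $h\equiv0$, a contradiction. Hence $\mu=1$.

At the dipole $k/\lambda=\sqrt{11}$, so Eq. (\ref{T}) gives
\[
\Theta=-\sqrt{11}\,\ln|b-b_{*}|+\Theta_{0}+o(1)\pmod\pi ,
\]
with the same constant $\Theta_{0}$ on both sides of $b_{*}$. A nearby value of $b$ lies in $\mathcal{K}_{4}$ exactly when $u_{b}$ is odd about its second zero, that is, when the expression (\ref{cos}) vanishes. This forces $\Theta=\pi/2+\pi j+o(1)$, and every large $j$ gives a solution by the intermediate value theorem. Since $d\kappa/db\neq0$, the first relation in Eq. (\ref{law}) follows.

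The distance in $x$ between the two dipole centers is $T+\mathrm{const}+o(1)=2\pi j/k+\mathrm{const}+o(1)$. Using $x=\Omega^{1/4}\xi$, and $w=\lambda\Omega^{1/4}$ at $b_{*}$, we obtain the second relation. This proves Theorem 3.

\section{Conclusions}

In every fiber satisfying Eq. (\ref{cond}), solitons moving with the dipole velocity exist with each number of humps $n\geq2$, and never with one. Every $n\geq3$ already occurs in the window (\ref{window}). The solitons with odd $n$ cannot be written as chains of dipoles.

Every soliton is a limit of exact $N$-fold chains of itself. Neighbors in a chain are in phase if the soliton is odd, and in antiphase if it is even. For the dipole this replaces the approximate multi-solitons of \cite{KT} by the exact solutions (\ref{multi}). For $N=2$ it replaces the empirical spacing by the asymptotic law (\ref{law}).

By Theorem 2, the set of all soliton wave numbers is countable and has no isolated points. The set $\mathcal{K}_{n}$ is infinite for composite $n$, while for prime $n$ it has finitely many points in each bounded interval.

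These results concern existence and shape, and we make no claim of stability. The simulations in \cite{KT} show robust propagation over finite distances, whereas other numerical studies found multi-hump embedded solitons to be linearly unstable \cite{Bur,CMYK}. We have not treated other velocities, and we have not decided whether $\mathcal{K}_{n}$ is unbounded for prime $n$.

\end{document}
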